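\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Bcal{\mathcal{B}}
\def\Ccal{\mathcal{C}}
\def\Fcal{\mathcal{F}}
\def\Hcal{\mathcal{H}}
\def\Kcal{\mathcal{K}}
\def\Lcal{\mathcal{L}}
\def\Mcal{\mathcal{M}}
\def\Tcal{\mathcal{T}}
\def\Vcal{\mathcal{V}}
\def\Ebb{\mathbb{E}}
\def\Nbb{\mathbb{N}}
\def\Pbb{\mathbb{P}}
\def\Qbb{\mathbb{Q}}
\def\Rbb{\mathbb{R}}
\def\Xbb{\mathbb{X}}
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
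\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\title{The nonlinear damped stochastic wave equation on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the damped wave equation driven by space-time white noise, with a defocusing Wick-ordered nonlinearity of odd degree $p$. We show that if the spectral dimension of the underlying space is less than $2p/(p-1)$, then the equation has a Gibbs measure and global solutions starting from it. These solutions are unique in law and are the limits of the solutions of the regularised equations. Our only assumption on the space is an on-diagonal upper bound for the heat kernel. In particular the cubic equation is well posed in law on every generalised Sierpinski carpet in $\Rbb^3$ and on the product of two Sierpinski gaskets, although in spectral dimension two or more the solutions are not functions. No dispersive estimates are used. The proof rests on the fact that, given the coarse scales of the field, the covariance of the nonlinear force has small operator norm. The bound $2p/(p-1)$ cannot be improved: in every dimension at or above it there is a self-similar space on which the Wick power does not exist, even after integration in time. Finally we prove convergence to equilibrium.
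\end{abstract}

\section{Introduction}

This paper is concerned with nonlinear waves on fractals that are forced by white noise, and with the range of dimensions in which such waves exist. Hambly and Yang \cite{HY} studied the linear damped stochastic wave equation on p.c.f.\ fractals. They showed that its solutions are H\"older continuous functions, and that the reason is that the spectral dimension $d_s$ of these sets is less than two. In spectral dimension two or more the solutions are distributions. For a linear equation this only changes the state space. For a nonlinear equation it puts in doubt whether there is any equation to solve.

The equation that we study is formally
\begin{equation}\label{formal}
\frac{\partial^2u}{\partial t^2}=-2\beta\frac{\partial u}{\partial t}+(\Delta-1)u-{:}u^p{:}+2\sqrt\beta\,\xi,
\end{equation}
where $\beta>0$, $p\geq3$ is odd, $\xi$ is a space-time white noise and ${:}u^p{:}$ is a Wick power. It is known as the hyperbolic $\Phi^{p+1}$ model. We prove that it determines a unique Markov process whenever
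\[
d_s<\frac{2p}{p-1}.
\]

Previous work on the renormalised equation has been on smooth spaces. On the two-dimensional torus, local solutions were constructed in \cite{GKO}, global solutions and the invariant Gibbs measure in \cite{GKOT}, and ergodicity was proved in \cite{Tol}. Compact surfaces are treated in \cite{ORT}. Non-integer effective dimensions have been reached on tori by taking powers of the Laplacian \cite{FP,LTW}, and invariance of the Gibbs measure for the undamped, unforced cubic equation on the three-dimensional torus is proved in \cite{BDNY}. These papers construct solutions pathwise, using the calculus of products in Sobolev spaces and, in the more singular cases, Fourier analysis and dispersion.

Those tools are not available on a fractal. Waves may travel at infinite speed \cite{Lee}, and the domain of the Laplacian need not be an algebra \cite{BST}. The closest work on such spaces is that of Chen and Yang \cite{CY} on the \emph{parabolic} $\Phi^{p+1}$ equation. Under sub-Gaussian heat kernel bounds they obtain global solutions and an invariant measure when $d_s<2+2/p$ and the H\"older exponent of the heat kernel is large enough. Their conditions exclude the product of two Sierpinski gaskets. We know of no earlier result for a renormalised wave equation on a fractal.

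Our approach is through the generator. Such methods have been successful for the stochastic Burgers equation \cite{GP}, and Barashkov, Di Ges\`u and Laarne \cite{BDL} ask to what extent they can be developed for stochastic wave equations. We observe the field at a coarse scale and replace the force by its conditional expectation, which gives a finite-dimensional Langevin equation. This device is familiar from uniqueness proofs for Dirichlet operators \cite{LR,Ebe} and from coarse-graining \cite{LL}. See also \cite{EG} for infinite-dimensional Langevin operators with more regular potentials.

The error made in this replacement is normally measured by the trace of the conditional covariance of the force, and for $d_s\geq2$ the force is not square integrable in space. However, the error is only ever paired with the velocity gradient of a function of the coarse observation, and the noise controls that gradient. It is therefore enough to bound the \emph{operator norm} of the conditional covariance. We show that this tends to zero for all $d_s<2p/(p-1)$. The bound concerns only the Gibbs measure, so we need to know nothing about how waves propagate.

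The paper is organised as follows. The next subsection contains the setting and the main results. In Section \ref{sec:gibbs} we prove an a priori estimate for the regularised Gibbs measures. In Section \ref{sec:force} we remove the regularisation and prove the estimate on the force. Section \ref{sec:exist} deduces existence and uniqueness of the solution. In Section \ref{sec:sharp} we show that the condition on the dimension is sharp, and Section \ref{sec:equil} treats the long-time behaviour.

\subsection{Description of the problem}

Let $(F,\mu)$ be a standard probability space. Let $\Hcal=L^2(F,\mu)$, with inner product $\br{\cdot,\cdot}$ and norm $\|\cdot\|$. We also write $\|\cdot\|$ for the operator norm on $\Hcal$, and $\|\cdot\|_q$ for the norm of $L^q(F,\mu)$. Let $\Delta$ be the self-adjoint generator of a sub-Markov semigroup on $\Hcal$, and put $L=1-\Delta$ and $P_t=e^{-tL}$. We assume that $P_t$ has a kernel with
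\begin{equation}\label{HK}
P_t(x,x')\leq Ct^{-d/2},\qquad 0<t\leq1,\quad x,x'\in F.
\end{equation}
In the usual examples this holds with $d=d_s$. It implies that $L$ has an orthonormal basis of bounded eigenfunctions $\phi_k$, with eigenvalues $\lambda_k\geq1$. We write $f_k=\br{f,\phi_k}$ for coordinates, and $H^\eta$ for the Hilbert space with squared norm $\sum_k\lambda_k^\eta f_k^2$. Fix any $\sigma>d/2$, so that
\begin{equation}\label{trace}
\sum_k\lambda_k^{-\sigma}<\infty,
\end{equation}
and let $\Xbb=H^{1-\sigma}\times H^{-\sigma}$. Let $\gamma$ and $\gamma_0$ be the centred Gaussian measures on the two factors with $\Hcal$-covariances $L^{-1}$ and $1$.

Let $H_j(\cdot\,;c)$ be the monic Hermite polynomial of degree $j$ and variance $c$. For $\epsilon>0$ let $c^\epsilon(x)=(L^{-1}P_{2\epsilon})(x,x)$, which is the variance of $P_\epsilon u(x)$ under $\gamma$. Define
\[
N_\epsilon(u)=H_p(P_\epsilon u;c^\epsilon),\qquad
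V_\epsilon(u)=\frac1{p+1}\int_FH_{p+1}(P_\epsilon u;c^\epsilon)\,d\mu,
\]
and let $\nu_\epsilon$ be the probability measure proportional to $e^{-V_\epsilon}\gamma$. We will show that $\nu_\epsilon$ and $N_\epsilon$ have limits $\nu$ and $N$. These are the \emph{Gibbs measure} and the \emph{Wick power}. With $\rho=\nu\otimes\gamma_0$, the precise form of \eqref{formal} is
\begin{equation}\label{SWE}
\begin{split}
du&=v\,dt,\\
dv&=\big(-2\beta v-Lu-N(u)\big)dt+2\sqrt\beta\,dW,
\end{split}
\end{equation}
where $W$ is a cylindrical Wiener process on $\Hcal$. The \emph{regularised equation} is \eqref{SWE} with $P_\epsilon N_\epsilon$ in place of $N$.

\begin{defn}
A \emph{solution} to \eqref{SWE} is a continuous adapted $\Xbb$-valued process $X=(u,v)$, indexed by $[0,\infty)$ and defined on a filtered probability space with a cylindrical Wiener process $W$, such that:
\begin{enumerate}
\item for each $T$ there is $C_T$ with $\Law(X_t)\leq C_T\rho$ for all $t\leq T$;
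\item every coordinate of \eqref{SWE} holds in integrated form.
\end{enumerate}
\end{defn}

The function $N$ is defined only $\nu$-almost everywhere, and the first condition gives a meaning to the second. Our main result, which collects Theorems \ref{thm:gibbs}, \ref{thm:exist}, \ref{thm:unique} and \ref{thm:equil}, is as follows.

\begin{thm}\label{thm:main}
Let $p\geq3$ be odd, let $\beta>0$, and suppose that \eqref{HK} holds with $d<2p/(p-1)$.
\begin{enumerate}
\item As $\epsilon\to0$, the measures $\nu_\epsilon$ converge weakly on $H^{1-\sigma}$ to a measure $\nu$, and $N_\epsilon$ converges to a limit $N$ in $L^q(\nu;H^{-\sigma})$ for every $q<\infty$.
\item For every initial law with bounded density with respect to $\rho$, the equation \eqref{SWE} has a solution, and it is unique in law. It is a Markov process with invariant measure $\rho$.
\item The solutions of the regularised equations with initial laws $\nu_\epsilon\otimes\gamma_0$ converge in law in $C([0,\infty);\Xbb)$ to the solution with initial law $\rho$.
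\item Every solution satisfies $\Pbb(X_t\in A)\to\rho(A)$ as $t\to\infty$, for all Borel sets $A\subseteq\Xbb$.
\end{enumerate}
\end{thm}

\begin{exmp}
The p.c.f.\ fractals of \cite{HY} satisfy \eqref{HK} with $d=d_s<2$, see \cite[Chapter 5]{Kig}. Bounded planar open sets with Dirichlet conditions satisfy it with $d=2$, however irregular the boundary. In both cases every odd $p$ is allowed.
\end{exmp}

\begin{exmp}
A generalised Sierpinski carpet with Hausdorff dimension $d_f$ and walk dimension $d_w\geq2$ satisfies \eqref{HK} with $d=2d_f/d_w$, and this may exceed two \cite{BB,BBKT}. For a carpet in $\Rbb^3$ we have $d\leq d_f<3$. Thus the theorem applies to the cubic equation on all of these sets, including the Menger sponge. It also applies to the cubic equation on the product of two Sierpinski gaskets, where $d=4\log3/\log5\approx2.73$.
\end{exmp}

\begin{rem}
Uniqueness here is in law. We do not prove pathwise uniqueness, and the argument needs $\beta>0$. The condition on $d$ is sharp in the sense of Theorem \ref{thm:sharp}: at or above it, the spectral dimension no longer guarantees that the Wick power exists. Particular spaces may behave better. For instance, the three-dimensional torus in \cite{BDNY} lies exactly at the threshold, and is treated there using dispersion and a further counterterm.
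\end{rem}

\section{The regularised Gibbs measures}\label{sec:gibbs}

Except in Section \ref{sec:sharp}, we assume the hypotheses of Theorem \ref{thm:main}. The only property of $\sigma$ that we use is \eqref{trace}, so we may increase $d$ and suppose that $d>2$. Put $a=d/2-1$, so that $0<a<1/(p-1)$, and fix $\alpha$ and $\delta$ with
\begin{equation}\label{exponents}
a<\alpha<\frac1{p-1},\qquad\delta=1-(p-1)\alpha>0.
\end{equation}
Then $\alpha<\frac12$, $\delta<1-\alpha$ and $p\alpha=1+\alpha-\delta$. We write $\br s=1+s$. Constants implied by $\lesssim$ may depend on the order of a moment, but never on a scale, a cut-off or the index $k$.

\subsection{Decomposition into scales}

For a scale $s>0$ let
\[
C_s=L^{-1}P_{s^{-2}},\qquad\dot C_s=\partial_sC_s=2s^{-3}P_{s^{-2}},\qquad J_s=\dot C_s^{1/2},
\]
and let $C_0=0$. The kernels $C_s(x,x')$ are non-negative and increase to the kernel $G(x,x')$ of $L^{-1}$. By \eqref{HK} and the spectral theorem, for $0\leq\eta\leq1$,
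\begin{equation}\label{kernels}
C_s(x,x')\lesssim\br s^{2a},\qquad\int_F\dot C_s(x,x')\mu(dx')\lesssim\br s^{-3},\qquad\|L^{\eta/2}\dot C_s\|\lesssim\br s^{\eta-3}.
\end{equation}
We have $\|P_t(x,\cdot)\|_j\lesssim t^{-d(j-1)/(2j)}$, and $d(j-1)<2j$ for $j\leq p$. Hence
\begin{equation}\label{green}
\Big\|\int_0^\tau P_t(x,\cdot)\,dt\Big\|_j^j\lesssim\tau^{j-d(j-1)/2},\qquad1\leq j\leq p,\quad\tau\leq1.
\end{equation}
In particular $G\in L^p(\mu\otimes\mu)$. Similarly the formula $L^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}P_t\,dt$ shows that $H^1$ embeds in $L^{p+1}$.

Let $B$ be a cylindrical Wiener process on $\Hcal$, indexed by scale, and let $y_s=\int_0^sJ_r\,dB_r$. Then $y_s$ has covariance $C_s$. We regard $y$ as the canonical process on $C([0,\infty);\Bcal)$, where $\Bcal$ is the closed span of the $\phi_k$ in $L^\infty$. Its law is denoted by $\Pbb$ and its filtration by $(\Fcal_s)$. With $c_s(x)=C_s(x,x)$, define
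\[
n_s(y)=H_p(y;c_s),\qquad U_s(y)=\frac1{p+1}\int_FH_{p+1}(y;c_s)\,d\mu.
\]
Both $n_s(y_s)$ and $U_s(y_s)$ are $\Pbb$-martingales. For a cut-off $\Lambda\geq2$ define the probability measure
\[
\Qbb_\Lambda=Z_\Lambda^{-1}e^{-U_\Lambda(y_\Lambda)}\,\Pbb.
\]
If $2\epsilon=\Lambda^{-2}$, then $y_\Lambda$ under $\Qbb_\Lambda$ has the law of $P_\epsilon u$ under $\nu_\epsilon$. Finally let
\[
\Kcal_\Lambda=1+\sup_{s\leq\Lambda}\br s^{-\alpha}\|y_s\|_\infty,\qquad
\Xi_j=H_j(y_\Lambda;c_\Lambda),\qquad
h_s=-\int_0^s\dot C_rn_r(y_r)\,dr,
\]
and write $[\Xi]_\kappa=\sup_{0<\tau\leq1}\tau^{\kappa/2}\|P_\tau\Xi\|_\infty$.

\begin{lem}\label{lem:gauss}
Let $\eta_0=(p-2)/(p-1)$. Under $\Pbb$, all moments of
\[
\Kcal_\Lambda,\qquad\sup_s\|h_s\|_\infty,\qquad\|h_\Lambda\|_{H^{\eta_0}},\qquad[\Xi_j]_{j\alpha}\quad(1\leq j\leq p-1)
\]
are bounded uniformly in $\Lambda$. Moreover $\Ebb\|\Xi_{p-1}h_\Lambda\|_{H^{-1}}^2\lesssim1$.
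\end{lem}

\begin{proof}
For $s\leq\Lambda$ write $y_s=P_{1/(4\Lambda^2)}y'_s$. Then $y'$ is a Gaussian martingale whose pointwise variance is $O(\Lambda^{2a})$. Doob's inequality and $\|P_\tau\|_{L^q\to L^\infty}\lesssim\tau^{-d/(2q)}$ give
\[
\Ebb\sup_{s\leq\Lambda}\|y_s\|_\infty^q\lesssim\Lambda^{d+qa}.
\]
Taking $q$ large and summing over dyadic scales bounds the moments of $\Kcal_\infty=\sup_\Lambda\Kcal_\Lambda$. The bounds on $h$ follow from \eqref{kernels}, since $\|n_r(y_r)\|_\infty\lesssim\Kcal_\infty^p\br r^{p\alpha}$ and $\eta_0+p\alpha<2$.

Next, split $G=\int_0^\tau P_t\,dt+\int_\tau^\infty P_t\,dt$. By \eqref{green},
\[
\Ebb\big[P_\tau\Xi_j(x)^2\big]\leq j!\iint P_\tau(x,z)P_\tau(x,z')G(z,z')^j\mu(dz)\mu(dz')
\lesssim\tau^{-d/2}\tau^{j-d(j-1)/2}+\tau^{-ja}=2\tau^{-ja}.
\]
Gaussian hypercontractivity then gives $\Ebb\|P_{2\tau}\Xi_j\|_\infty^q\lesssim\tau^{-(d+qja)/2}$, and we sum over dyadic $\tau$ as before.

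For the last assertion, consider $\Ebb\|\Xi_{p-1}\dot C_rn_r(y_r)\|_{H^{-1}}^2$. It is the integral over $F^4$ of
\[
G(x,x')\dot C_r(x,z)\dot C_r(x',z')\,\Ebb\big[\Xi_{p-1}(x)\,n_r(y_r)(z)\,\Xi_{p-1}(x')\,n_r(y_r)(z')\big].
\]
By Wick's formula the expectation is a finite sum of products of $2p-1$ covariances, each joining two different vertices among $x,z,x',z'$. Those joining $x$ to $x'$ are at most $G(x,x')$. All the others are values of $C_r$ and are $O(\br r^{2a})$. If $j$ of them join $x$ to $x'$, then $j\leq p-1$ and the term is
\[
\lesssim\br r^{-6+2a(2p-1-j)}\iint G^{j+1}.
\]
This is $O(\br r^{-6+4a(p-1)})$ if $j\geq1$ or $r\leq1$. Suppose $j=0$ and $r\geq1$. As $2p-1$ is odd, some covariance joins $\{x,z\}$ to $\{x',z'\}$. Bound that one by $G$ and use the pointwise inequality $P_tG\leq G$. This gives $\br r^{-6+4a(p-1)}\iint G^2$, which is of the same order. Since $2a(p-1)<2$, Minkowski's inequality in $r$ finishes the proof.
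\end{proof}

\subsection{A priori estimate}

The following lemma takes the place of the Leibniz rule. It uses only the sub-Markov property.

\begin{lem}\label{lem:product}
Let $m\geq2$ be an integer, let $\eta,\theta\in(0,1]$ and $0<\kappa<\theta\eta$, and suppose that $\frac\theta2+\frac{m-\theta}{p+1}\leq1$. Then for bounded $\Xi$,
\[
|\br{\Xi,f^m}|\lesssim[\Xi]_\kappa\|f\|_{H^\eta}^\theta\|f\|_{p+1}^{m-\theta}.
\]
\end{lem}

\begin{proof}
Add a cemetery point $\partial$ to $F$, with $f(\partial)=0$. Let $\pi_\tau$ be the symmetric measure on $(F\cup\{\partial\})^2$ which equals $P_\tau(x,x')\mu(dx)\mu(dx')$ on $F\times F$, equals $(1-P_\tau1)\mu$ on $F\times\{\partial\}$, and does not charge $(\partial,\partial)$. Its mass is at most $2$, its marginals on $F$ are $\mu$, and
\[
\int|f(x)-f(x')|^2d\pi_\tau=2\br{(1-P_\tau)f,f}\leq2\tau^\eta\|f\|_{H^\eta}^2.
\]
Now $|f(x)^m-f(x')^m|\lesssim|f(x)-f(x')|^\theta(|f(x)|+|f(x')|)^{m-\theta}$. By H\"older's inequality,
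\[
\|(1-P_\tau)f^m\|_1\leq\int|f(x)^m-f(x')^m|\,d\pi_\tau\lesssim\tau^{\theta\eta/2}\|f\|_{H^\eta}^\theta\|f\|_{p+1}^{m-\theta}.
\]
Also $\|f^m\|_1\leq\|f\|^\theta\|f\|_{p+1}^{m-\theta}$. The result follows from the identity
\[
\br{\Xi,f^m}=\br{P_1\Xi,f^m}+\sum_{\tau=2^{-i},\,i\geq1}\br{P_\tau\Xi,(1-P_\tau)f^m}.\qedhere
\]
\end{proof}

We now apply the variational method of Barashkov and Gubinelli \cite{BG}, including their shift by $h$. A \emph{control} is a progressively measurable $\Hcal$-valued process $\vartheta$ with $\Ebb|\vartheta|^2<\infty$, where $|\vartheta|^2=\int\|\vartheta_s\|^2ds$. We allow any filtration for which $B$ is a Wiener process. We use two known facts.

The first is the Bou\'e--Dupuis formula \cite{BD,Ust,BG}. If $\Phi$ is a measurable functional of $B$ such that $\Phi$ and $e^{-\Phi}$ are square integrable, then
\[
-\log\Ebb e^{-\Phi(B)}=\inf_\vartheta\Ebb\Big[\Phi\Big(B+\int_0^\cdot\vartheta_s\,ds\Big)+\tfrac12|\vartheta|^2\Big].
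\]
The second is that the relative entropy of the law of $B+\int_0^\cdot\vartheta_s\,ds$ with respect to that of $B$ is at most $\frac12\Ebb|\vartheta|^2$, see \cite{Leh}. We write $\Ent(\cdot\,|\,\cdot)$ for relative entropy.

Put $w_s^\vartheta=\int_0^sJ_r\vartheta_r\,dr$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wbound}
\|w_s^\vartheta\|_{H^1}\leq|\vartheta|,\qquad\|w_s^\vartheta\|_\infty\lesssim\br s^a|\vartheta|.
\end{equation}

\begin{prop}\label{prop:apriori}
Uniformly in $\Lambda$ we have $\Ebb_{\Qbb_\Lambda}e^{\Kcal_\Lambda}\lesssim1$. Moreover, for every control $\vartheta$,
\begin{equation}\label{entropy}
\Ent\big(\Law_\Pbb(y_\Lambda+h_\Lambda+w^\vartheta_\Lambda)\,\big|\,\Law_{\Qbb_\Lambda}(y_\Lambda)\big)\lesssim1+\Ebb|\vartheta|^{p+1}.
\end{equation}
\end{prop}

\begin{proof}
We may restrict controls to $[0,\Lambda]$. Write $w=w_\Lambda^\vartheta$ and $f=h_\Lambda+w$, and let
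\[
I(\vartheta)=\Ebb\Big[U_\Lambda(y_\Lambda+f)+\frac12\int_0^\Lambda\|\vartheta_s-J_sn_s(y_s)\|^2ds\Big].
\]
Then $-\log Z_\Lambda=\inf I$. We expand
\[
U_\Lambda(y_\Lambda+f)=\frac1{p+1}\sum_{j=0}^{p+1}\binom{p+1}j\br{\Xi_j,f^{p+1-j}}.
\]
By the martingale property $\Ebb\br{\Xi_p,w}=\Ebb\int_0^\Lambda\br{J_sn_s(y_s),\vartheta_s}ds$, which cancels the cross term in $I$. Hence, for a finite constant $\kappa_\Lambda$ not depending on $\vartheta$,
\[
I(\vartheta)=\kappa_\Lambda+\Ebb\Big[\Psi+\frac{\|f\|_{p+1}^{p+1}}{p+1}+\frac12|\vartheta|^2\Big],
\]
where
\[
\Psi=p\br{\Xi_{p-1}h_\Lambda,w}+\frac p2\br{\Xi_{p-1},w^2}+\frac1{p+1}\sum_{j=1}^{p-2}\binom{p+1}j\br{\Xi_j,f^{p+1-j}}.
\]
The first term is bounded by $p\|\Xi_{p-1}h_\Lambda\|_{H^{-1}}|\vartheta|$. For the second use Lemma \ref{lem:product} with $\eta=\theta=1$ and $\kappa=(p-1)\alpha$. For the $j$th term of the sum use it with $\eta=\eta_0$, $\kappa=j\alpha$ and
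\[
\frac{j\alpha}{\eta_0}<\theta<\frac j{p-2}\leq\frac{2j}{p-1}.
\]
In each application $\frac\theta2+\frac{m-\theta}{p+1}$ is strictly less than $1$. Young's inequality, \eqref{wbound} and Lemma \ref{lem:gauss} therefore give
\[
|\Psi|\leq\frac14|\vartheta|^2+\frac{\|f\|_{p+1}^{p+1}}{2(p+1)}+\Upsilon_\Lambda,
\]
where $\Upsilon_\Lambda$ does not depend on $\vartheta$ and $\Ebb\Upsilon_\Lambda\lesssim1$. As $H^1\subseteq L^{p+1}$, we conclude that
\begin{equation}\label{Ibounds}
\tfrac14\Ebb|\vartheta|^2-C\leq I(\vartheta)-\kappa_\Lambda\leq C\big(1+\Ebb|\vartheta|^{p+1}\big).
\end{equation}
In particular $|\log Z_\Lambda+\kappa_\Lambda|\leq C$.

By \eqref{wbound} and Lemma \ref{lem:gauss}, the functional $\Kcal_\Lambda$ evaluated on the path $y+h+w^\vartheta$ has expectation at most $C(1+\Ebb|\vartheta|)$. Apply the Bou\'e--Dupuis formula to $U_\Lambda-\Kcal_\Lambda$. This is allowed by Fernique's theorem, because $U_\Lambda$ is bounded below. With \eqref{Ibounds} it gives $-\log\Ebb e^{\Kcal_\Lambda-U_\Lambda}\geq\kappa_\Lambda-C$, which is the first claim.

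Finally, the entropy of the law of the path $y+h+w^\vartheta$ on $[0,\Lambda]$ with respect to $\Qbb_\Lambda$ is at most $I(\vartheta)+\log Z_\Lambda$. Passing to the endpoint can only decrease it, so \eqref{Ibounds} gives \eqref{entropy}.
\end{proof}

\section{Fluctuations of the force}\label{sec:force}

\subsection{The force seen at a given scale}

Fix $\Lambda\geq2$. Write $\Kcal=\Kcal_\Lambda$, $\Ebb_\Lambda=\Ebb_{\Qbb_\Lambda}$, and $\tn\cdot_q$ for the norm of $L^q(\Qbb_\Lambda;\Hcal)$, where $2\leq q<\infty$. By the Clark--Ocone formula and Girsanov's theorem there is a $\Qbb_\Lambda$-cylindrical Wiener process $B^\Lambda$ such that
\begin{equation}\label{follmer}
dy_s=J_s\,dB_s^\Lambda-\dot C_sM_s\,ds,\qquad M_s=\Ebb_\Lambda[n_\Lambda(y_\Lambda)\,|\,\Fcal_s],\qquad s\leq\Lambda.
\end{equation}
This is the stochastic form of the Polchinski equation, see \cite{BBD}. We approximate $M_s$ by the first two terms of its perturbation series and control the remainder by a backward equation. The same strategy is used for the sine-Gordon model in \cite{GM}.

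Let $D$ denote the derivative in the field, so that $Dn_s(y)$ is multiplication by $pH_{p-1}(y;c_s)$. For $s\leq r$ and a deterministic $y\in L^\infty$, let $g_{s,r}(y)$ be the $\Pbb$-expectation of $Dn_r\,\dot C_rn_r$ evaluated at $y+(y_r-y_s)$. The addition formula for Hermite polynomials gives
\begin{equation}\label{gformula}
\begin{split}
g_{s,r}(y)(x)=p\sum_{j=0}^{p-1}j!\binom{p-1}j\binom pj\int_F&\dot C_r(x,x')\,(C_r-C_s)(x,x')^j\\
&\times H_{p-1-j}(y;c_s)(x)\,H_{p-j}(y;c_s)(x')\,\mu(dx').
\end{split}
\end{equation}
Define
\[
\ell_s=\int_s^\Lambda g_{s,r}\,dr,\qquad f_s=n_s-\ell_s.
\]
From now on $n_s$, $g_{s,r}$, $\ell_s$, $f_s$ and their derivatives are evaluated at $y_s$, unless another argument is shown.

\begin{lem}\label{lem:poly}
For $s\leq r\leq\Lambda$,
\begin{align*}
\|n_s\|&\lesssim\Kcal^p\br s^{p\alpha},&\|Dn_s\|&\lesssim\Kcal^p\br s^{1-\delta},\\
\|g_{s,r}\|&\lesssim\Kcal^{2p}\br r^{-1-2\delta}\br s^\alpha,&\|Dg_{s,r}\|&\lesssim\Kcal^{2p}\br r^{-1-2\delta},\\
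\|\ell_s\|&\lesssim\Kcal^{2p}\br s^{\alpha-2\delta},&\|D\ell_s\|&\lesssim\Kcal^{2p}\br s^{-2\delta}.
\end{align*}
The same bounds hold with $\Kcal_s$ in place of $\Kcal$.
\end{lem}

\begin{proof}
We have $\|H_m(y_s;c_s)\|_\infty\lesssim(\Kcal_s\br s^\alpha)^m$, which gives the first line. By \eqref{kernels}, the $j$th term of \eqref{gformula} is bounded pointwise by a multiple of
\[
\Kcal_s^{2p}\br r^{2j\alpha-3}\br s^{(2p-1-2j)\alpha}\leq\Kcal_s^{2p}\br r^{(2p-2)\alpha-3}\br s^\alpha,
\]
and $(2p-2)\alpha-3=-1-2\delta$. Differentiation removes one factor $\br s^\alpha$. It produces a multiplication operator and an integral operator whose kernel is dominated by a multiple of $\dot C_r(x,x')$, so Schur's test gives the bound on $Dg_{s,r}$. The last line follows by integration.
\end{proof}

By construction $s\mapsto g_{s,r}$ is a $\Pbb$-martingale. It starts at zero, because it is odd in the field. All these functionals are integrals of polynomials in the real semimartingales $y_s(x)$, so It\^o's formula gives
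\[
dn_s=Dn_s\,dy_s,\qquad dg_{s,r}=Dg_{s,r}\,dy_s,\qquad df_s=Df_s\,dy_s+g_{s,s}\,ds.
\]
These identities also hold under $\Qbb_\Lambda$. Put $R_s=M_s-f_s$. Since $g_{s,s}=Dn_s\dot C_sn_s$, substituting \eqref{follmer} gives
\begin{equation}\label{df}
df_s=Df_sJ_s\,dB_s^\Lambda+A_s\,ds,\qquad A_s=Dn_s\dot C_s\ell_s+D\ell_s\dot C_sf_s-Df_s\dot C_sR_s.
\end{equation}

\begin{lem}\label{lem:rem}
For $s\leq\Lambda$ we have $\tn{R_s}_q\lesssim\br s^{\alpha-1}$, $\tn{A_s}_q\lesssim\br s^{\alpha-2}$ and $\tn{M_s}_q\lesssim\br s^{p\alpha}$.
\end{lem}

\begin{proof}
We first prove the crude bound $\tn{\dot C_sM_s}_q\lesssim1$ for every $q$. If $s\geq\Lambda/2$ it follows from $\tn{M_s}_q\leq\tn{n_\Lambda}_q\lesssim\Lambda^{p\alpha}$. If $1\leq s\leq\Lambda/2$, then since $M$ is a martingale,
\[
(C_{2s}-C_s)M_s=-\Ebb_\Lambda[y_{2s}-y_s\,|\,\Fcal_s].
\]
As functions of $L$ we have $C_{2s}-C_s\geq\frac s8\dot C_s$, so Proposition \ref{prop:apriori} gives $\tn{\dot C_sM_s}_q\lesssim s^{\alpha-1}$. If $s\leq1$, use $\dot C_s\lesssim\dot C_1$ and $M_s=\Ebb_\Lambda[M_1|\Fcal_s]$. By Lemma \ref{lem:poly} it follows that $\tn{\dot C_sR_s}_q\lesssim1$ as well.

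By Lemma \ref{lem:poly}, the first two terms of $A_s$ have norm $O(\Kcal^{4p}\br s^{\alpha-2-3\delta})$. On the event $\{\Kcal^{2p}\leq\br s^\delta\}$ the third has norm $O(\br s^{-2}\|R_s\|)$. The complementary event has probability $O(\exp(-\br s^{\delta/(2p)}))$ by Proposition \ref{prop:apriori}. On it we use H\"older's inequality and the crude bound. Altogether
\begin{equation}\label{Abound}
\tn{A_s}_q\lesssim\br s^{\alpha-2}+\br s^{-2}\tn{R_s}_q.
\end{equation}
Since $f_\Lambda=n_\Lambda$, equation \eqref{df} gives $R_s=\Ebb_\Lambda[\int_s^\Lambda A_r\,dr\,|\,\Fcal_s]$. Hence
\[
\tn{R_s}_q\lesssim\br s^{\alpha-1}+\int_s^\Lambda\br r^{-2}\tn{R_r}_q\,dr.
\]
The left side is bounded for fixed $\Lambda$, so Gronwall's inequality, run backwards from $\Lambda$, gives the estimate on $R$. The other two follow from \eqref{Abound} and Lemma \ref{lem:poly}.
\end{proof}

The next estimate is the heart of the paper. It holds for all directions $Y\in\Hcal$, with no regularity required of $Y$.

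\begin{prop}\label{prop:key}
Let $0\leq s\leq r\leq\Lambda$. For every bounded $\Fcal_s$-measurable $\Hcal$-valued $Y$ and every $e\in\Hcal$,
\begin{align}
\Ebb_\Lambda|\br{f_r-f_s,Y}|&\lesssim\br s^{-\delta}\tn Y_2,\label{key1}\\
\|\br{n_r-n_s,e}\|_{L^q(\Qbb_\Lambda)}+\|\br{\ell_s,e}\|_{L^q(\Qbb_\Lambda)}&\lesssim\br s^{-\delta}\|e\|.\label{key2}
\end{align}
\end{prop}

\begin{proof}
Pair \eqref{df} with $Y$ and integrate over $[s,r]$. The martingale part has quadratic variation at most
\[
\|Y\|^2\int_s^r\|Df_{s'}\|^2\|\dot C_{s'}\|\,ds'\lesssim\|Y\|^2\Kcal^{4p}\int_s^\infty\br{s'}^{-1-2\delta}ds'\lesssim\|Y\|^2\Kcal^{4p}\br s^{-2\delta}.
\]
The drift is at most $\|Y\|\int_s^r\|A_{s'}\|ds'$, and this integral is $O(\br s^{\alpha-1})$ in every $L^q$. Since $\alpha-1<-\delta$, the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give \eqref{key1}. For $Y=e$ the same argument gives the bound in $L^q$.

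It remains to estimate $\br{\ell_s,e}$. We have
\[
\br{g_{s,r},e}=\int_0^s\br{Dg_{s',r}(J_{s'}dB^\Lambda_{s'}-\dot C_{s'}M_{s'}ds'),e}.
\]
Both $\int\|J_{s'}\|^2ds'$ and $\int\tn{\dot C_{s'}M_{s'}}_{2q}\,ds'$ are bounded. So by Lemma \ref{lem:poly} this is $O(\br r^{-1-2\delta}\|e\|)$ in $L^q$. Now integrate over $r\geq s$.
\end{proof}

\subsection{Removal of the cut-off}

\begin{lem}\label{lem:TV}
There is a probability measure $\Qbb$ on $C([0,\infty);\Bcal)$ whose total variation distance from $\Qbb_\Lambda$ on $\Fcal_\Lambda$ is $O(\Lambda^{-2\delta})$.
\end{lem}

\begin{proof}
Let $\Gamma_\Lambda=\frac12\|J_\Lambda n_\Lambda\|^2$. Under $\Pbb$, the process $\Lambda\mapsto e^{-U_\Lambda(y_\Lambda)}$ has drift $\Gamma_\Lambda e^{-U_\Lambda(y_\Lambda)}$. Thus if $\Phi$ is bounded and $\Fcal_{\Lambda_0}$-measurable,
\[
\frac d{d\Lambda}\Ebb_\Lambda\Phi=\Cov_{\Qbb_\Lambda}(\Phi,\Gamma_\Lambda),\qquad\Lambda\geq\Lambda_0.
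\]
The gradient of $y\mapsto\Ebb_\Pbb[\Gamma_\Lambda\,|\,y_s=y]$ is $g_{s,\Lambda}(y)$, so $\Gamma_\Lambda-\Ebb_\Pbb\Gamma_\Lambda=\int_0^\Lambda\br{g_{s,\Lambda},dy_s}$. By \eqref{follmer} and Lemmas \ref{lem:poly} and \ref{lem:rem},
\[
\Ebb_\Lambda|\Gamma_\Lambda-\Ebb_\Pbb\Gamma_\Lambda|\lesssim\Lambda^{-1-2\delta}\left[\Big(\int_0^\infty\br s^{2\alpha-3}ds\Big)^{1/2}+\int_0^\infty\br s^{2\alpha-2-\delta}ds\right].
\]
Both integrals are finite because $\alpha<\frac12$. Hence $\Qbb_{\Lambda_0}$ and $\Qbb_\Lambda$ are within $O(\Lambda_0^{-2\delta})$ of each other on $\Fcal_{\Lambda_0}$, for all $\Lambda\geq\Lambda_0$. So $\Qbb_\Lambda$ converges in total variation on each $\Fcal_s$. The limits are consistent and define $\Qbb$.
\end{proof}

A \emph{cylinder function} is a smooth function of finitely many coordinates which is bounded together with all its derivatives.

\begin{thm}[Gibbs measure]\label{thm:gibbs}
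Part (1) of Theorem \ref{thm:main} holds. In addition:
\begin{enumerate}
\item For $0<\epsilon\leq\eta\leq\frac18$, every $k$ and every $e\in\Hcal$,
\begin{equation}\label{uniform}
\begin{gathered}
\|\lambda_k^{1/2}u_k\|_{L^q(\nu_\epsilon)}\lesssim1,\qquad\|\br{N_\epsilon,e}\|_{L^q(\nu_\epsilon)}\lesssim\|e\|,\\
\|\br{N_\epsilon-N_\eta,e}\|_{L^q(\nu_\epsilon)}\lesssim\eta^{\delta/2}\|e\|.
\end{gathered}
\end{equation}
\item For every cylinder function $\psi$ of $u$, with $N_k=\br{N,\phi_k}$,
\begin{equation}\label{ibp}
\int\partial_{u_k}\psi\,d\nu=\int(\lambda_ku_k+N_k)\psi\,d\nu.
\end{equation}
\item Let $u\sim\nu$ and $u'\sim\gamma$ be independent. Let $\tau\leq1$, $S=P_\tau$ and $\tilde u=Su+(1-S^2)^{1/2}u'$. If $Y$ is a bounded measurable function of $\tilde u$ with values in the span of finitely many $\phi_k$, then
\begin{equation}\label{key}
\Ebb\big|\br{N(u)-\Ebb[N(u)\,|\,\tilde u],Y}\big|\lesssim\tau^{\delta/2}\big(\Ebb\|Y\|^2\big)^{1/2}.
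\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The limiting field.} By Lemma \ref{lem:TV} and truncation, a bound on the $\Qbb_\Lambda$-expectation of a fixed non-negative $\Fcal_r$-measurable variable passes to $\Qbb$, if it is uniform in $\Lambda$. By \eqref{follmer} and Lemma \ref{lem:rem}, for $s\leq r$ the norm of $y_r-y_s$ in $L^q(\Qbb;H^{-\sigma})$ is
\[
\lesssim\big(\Tr L^{-\sigma}(L^{-1}-C_s)\big)^{1/2}+\br s^{p\alpha-2}.
\]
By \eqref{key2} and \eqref{trace}, the norm of $n_r-n_s$ is $O(\br s^{-\delta})$. So $y_s$ and $n_s$ converge in $L^q(\Qbb;H^{-\sigma})$ to limits $u$ and $n_\infty$. Both limits are measurable with respect to $\Tcal=\bigcap_r\sigma(y_{r'}:r'\geq r)$. Let $\nu$ be the law of $u$.

For $s\leq r$, the variable
\begin{equation}\label{bridge}
y_s-P_{s^{-2}-r^{-2}}\,y_r
\end{equation}
is centred Gaussian under $\Pbb$, with covariance $C_s-C_s^2C_r^{-1}$, and is independent of $(y_{r'})_{r'\geq r}$. The same is true under $\Qbb_\Lambda$ for $\Lambda\geq r$, as the density is a function of $y_\Lambda$. It is therefore true under $\Qbb$. Letting $r\to\infty$, we see that under $\Qbb$
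\begin{equation}\label{bridge2}
y_s=P_{s^{-2}}u+\zeta_s,
\end{equation}
where $\zeta_s$ is centred Gaussian with covariance $L^{-1}(P_{s^{-2}}-P_{2s^{-2}})$ and is independent of $\Tcal$. Averaging over $\zeta_s$ gives $\Ebb_\Qbb[n_s|\Tcal]=N_{s^{-2}}(u)$. Hence $N_\epsilon(u)\to n_\infty$ in $L^q(\Qbb;H^{-\sigma})$. Thus $N_\epsilon$ has a limit $N$ in $L^q(\nu;H^{-\sigma})$, and $n_\infty=N(u)$.

\emph{Proof of (1), (2) and weak convergence.} Let $\Lambda^{-2}=2\epsilon$ and $s^{-2}=\eta+\epsilon$. Identify $y_\Lambda$ under $\Qbb_\Lambda$ with $P_\epsilon u$ under $\nu_\epsilon$. Then $n_\Lambda=N_\epsilon(u)$, and \eqref{bridge} gives $\Ebb_\Lambda[n_s|y_\Lambda]=N_\eta(u)$. The third bound in \eqref{uniform} now follows from \eqref{key2} and Jensen's inequality. The second is \eqref{key2} with $s=0$.

Gaussian integration by parts shows that $\nu_\epsilon$ satisfies \eqref{ibp} with $P_\epsilon N_\epsilon$ in place of $N$, also for polynomial $\psi$. With $x=\lambda_k^{1/2}u_k$ this gives
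\[
\int x^{2j}d\nu_\epsilon=(2j-1)\int x^{2j-2}d\nu_\epsilon-\lambda_k^{-1/2}\int x^{2j-1}\br{N_\epsilon,P_\epsilon\phi_k}\,d\nu_\epsilon,
\]
and the first bound in \eqref{uniform} follows by H\"older's inequality.

By that bound and \eqref{trace}, the measures $\nu_\epsilon$ are tight on $H^{1-\sigma}$ and have uniformly bounded moments. Their finite-dimensional marginals converge to those of $\nu$ by Lemma \ref{lem:TV}, so $\nu_\epsilon\to\nu$. For fixed $\eta$, the map $N_\eta$ is a continuous polynomial on $H^{1-\sigma}$. To obtain \eqref{ibp}, replace $N_\epsilon$ by $N_\eta$ in the formula for $\nu_\epsilon$, at the cost given by \eqref{uniform}. Then let $\epsilon\to0$ and $\eta\to0$ in turn.

\emph{Proof of (3).} Take $s^{-2}=2\tau$. By \eqref{bridge2}, the pair $(u,S\tilde u)$ has the law of $(u,y_s)$ under $\Qbb$. As $S$ is injective, we may regard $Y$ as a function of $y_s$. Let $f_s^\infty=n_s-\int_s^\infty g_{s,r}\,dr$, which is also a function of $y_s$. By Lemma \ref{lem:poly} it differs from $f_s$ by $O(\Kcal_s^{2p}\br s^\alpha\Lambda^{-2\delta})$. Hence \eqref{key1} and \eqref{key2} pass to $\Qbb$, with $f^\infty$ in place of $f$ and $n-f^\infty$ in place of $\ell$. In particular each coordinate of $f_r^\infty$ converges in $L^q(\Qbb)$ to that of $N(u)$. Letting $r\to\infty$ in \eqref{key1},
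\[
\Ebb_\Qbb|\br{N(u)-f_s^\infty,Y}|\lesssim\br s^{-\delta}(\Ebb_\Qbb\|Y\|^2)^{1/2}.
\]
Subtracting from $\br{N(u)-f_s^\infty,Y}$ its conditional expectation given $y_s$ at most doubles its $L^1$ norm. This gives \eqref{key}.
\end{proof}

\section{Existence and uniqueness of solution}\label{sec:exist}

\subsection{Existence}

Let $\Theta(u,v)=(u,-v)$.

\begin{thm}\label{thm:exist}
The regularised equation has a global solution $X^\epsilon$ with initial law $\nu_\epsilon\otimes\gamma_0$, and this solution is stationary. The laws of the $X^\epsilon$ are tight in $C([0,\infty);\Xbb)$ as $\epsilon\to0$. Every limit point $X$ is a solution to \eqref{SWE} such that $X_t\sim\rho$, and such that $(X_0,X_t)$ has the law of $(\Theta X_t,\Theta X_0)$, for all $t$. A solution exists for every initial law with bounded density with respect to $\rho$.
\end{thm}

\begin{proof}
Fix $\epsilon$. Let $(z,\dot z)$ solve the linear equation with the same initial value and noise, and write $u=z+w$. The equation for $(w,\dot w)$ has a locally Lipschitz nonlinearity on $H^1\times\Hcal$. For a large enough constant $C_\epsilon$, the energy
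\[
E=\tfrac12\|\dot w\|^2+\tfrac12\|w\|_{H^1}^2+V_\epsilon(z+w)+C_\epsilon
\]
controls the norm of $(w,\dot w)$ and satisfies $E'\leq\br{N_\epsilon(u),P_\epsilon\dot z}\leq C'_\epsilon\|\dot z\|_{H^{-\sigma}}E$. So the solution is global.

The same estimates hold uniformly in $m$ when $V_\epsilon$ is composed with the projection onto the first $m$ coordinates, and the corresponding solutions converge pathwise as $m\to\infty$. Each projected system consists of a finite-dimensional Langevin equation and independent linear equations. Its Gibbs measure is therefore invariant, and the stationary process is reversible up to $\Theta$. The densities of these Gibbs measures with respect to $\gamma\otimes\gamma_0$ converge boundedly, so both properties pass to $X^\epsilon$.

By It\^o's formula,
\[
d(\lambda_ku_k^2+v_k^2)=\big(4\beta-4\beta v_k^2-2v_k\br{N_\epsilon(u),P_\epsilon\phi_k}\big)dt+4\sqrt\beta\,v_k\,dW_k.
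\]
Stationarity and \eqref{uniform} show that $\Ebb\sup_{t\leq T}(\lambda_ku_k^2+v_k^2)$ is bounded uniformly in $k$ and $\epsilon$. They also show, by Kolmogorov's criterion, that each coordinate process is tight. With \eqref{trace} this gives tightness in $C([0,\infty);\Xbb)$.

Let $(X,W)$ be a joint limit point of the solutions and their driving processes. The future increments of $W$ are independent of the past of $(X,W)$, so $W$ is a cylindrical Wiener process for the joint filtration. The statements about the laws of $X_t$ and $(X_0,X_t)$ pass to the limit. By stationarity and \eqref{uniform},
\[
\Ebb\int_0^T\big|\br{(N_\epsilon-N_\eta)(u^\epsilon_t),\phi_k}\big|\,dt\lesssim T\eta^{\delta/2},\qquad\epsilon\leq\eta.
\]
Since $N_\eta$ is continuous and converges to $N$ in $L^1(\nu;H^{-\sigma})$, we may let $\epsilon\to0$ and then $\eta\to0$ in each coordinate of the equation. Thus $X$ solves \eqref{SWE}.

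If $g$ is a bounded probability density, then weighting the underlying probability by $g(X_0)$ gives a solution with initial law $g\rho$.
\end{proof}

\subsection{Uniqueness}

Let $\Ccal$ be the space of cylinder functions on $\Xbb$. For $\psi\in\Ccal$ define
\[
\Lcal_0\psi=\sum_k\big(v_k\partial_{u_k}-(\lambda_ku_k+2\beta v_k)\partial_{v_k}+2\beta\partial_{v_k}^2\big)\psi,\qquad
\Lcal\psi=\Lcal_0\psi-\br{N(u),\nabla_v\psi},
\]
where $\nabla_v\psi=\sum_k(\partial_{v_k}\psi)\phi_k$. By \eqref{ibp} we have $\int\Lcal\psi\,d\rho=0$. Applying this to $\Phi(\psi)$, for a smooth $\Phi:\Rbb\to\Rbb$, gives
\begin{equation}\label{dissip}
\int\Phi'(\psi)\Lcal\psi\,d\rho=-2\beta\int\Phi''(\psi)\|\nabla_v\psi\|^2d\rho.
\end{equation}
Taking $\Phi$ convex and approaching the absolute value shows that $(\Lcal,\Ccal)$ is dissipative in $L^1(\rho)$.

We need the following finite-dimensional result of Helffer and Nier \cite[Section 5.2]{HN}, stated here after conjugation by the square root of the density.

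\begin{lem}\label{lem:HN}
Let $\Vcal\in C^\infty(\Rbb^m)$, and on $\Rbb^m\times\Rbb^m$ let
\[
\Lcal_\Vcal=v\cdot\nabla_x-\nabla\Vcal(x)\cdot\nabla_v+2\beta\sum_{k\leq m}(\partial_{v_k}^2-v_k\partial_{v_k}).
\]
Then $(1-\Lcal_\Vcal)C_c^\infty(\Rbb^{2m})$ is dense in $L^2(e^{-\Vcal(x)-|v|^2/2}dx\,dv)$.
\end{lem}

\begin{prop}\label{prop:core}
The space $(1-\Lcal)\Ccal$ is dense in $L^1(\rho)$. Consequently the closure $\bar\Lcal$ of $(\Lcal,\Ccal)$ generates a strongly continuous contraction semigroup $(T_t)$ on $L^1(\rho)$.
\end{prop}

\begin{proof}
The second statement follows from the first by the Lumer--Phillips theorem. It suffices to approximate a given $\psi\in\Ccal$ with $|\psi|\leq1$.

Let $X=(u,v)\sim\rho$ and $X'\sim\gamma\otimes\gamma_0$ be independent. For $\tau\leq1$ put $S=P_\tau$ and
\[
\tilde X=(\tilde u,\tilde v)=SX+(1-S^2)^{1/2}X',\qquad\Mcal\chi(X)=\Ebb[\chi(\tilde X)\,|\,X].
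\]
Here $S$ acts on both components. Note that $\tilde v$ has law $\gamma_0$ and is independent of $(u,\tilde u)$. The operator $\Mcal$ is a Mehler operator, as used for transport equations on Wiener space in \cite{AF}. It maps $\Ccal$ into itself, and Gaussian integration by parts in $X'$ gives
\begin{equation}\label{commute}
\Lcal_0\Mcal\chi=\Mcal\Lcal_0\chi,\qquad\nabla_v\Mcal\chi=S\Mcal\nabla_v\chi.
\end{equation}

Since $S$ maps $H^{-\sigma}$ into $\Hcal$, the variable $SN(u)$ is square integrable in $\Hcal$. Let
\[
b=\Ebb[SN(u)\,|\,\tilde u],\qquad b^m=\Ebb[SN(u)\,|\,\tilde u_1,\dots,\tilde u_m].
\]
By martingale convergence we can choose $m$ so large that $\Ebb\|b-b^m\|^2\leq\tau^\delta$, and that $\psi$ depends only on the first $m$ coordinates of $u$ and $v$.

The law of $(\tilde u_1,\dots,\tilde u_m)$ is a convolution with a non-degenerate Gaussian, so it has a smooth positive density $e^{-\Vcal}$. Combining \eqref{ibp} with Gaussian integration by parts in $u'$, we find for $\chi\in C_c^\infty(\Rbb^m)$ and $k\leq m$ that
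\[
\Ebb[\partial_k\chi(\tilde u)]=\Ebb\big[\chi(\tilde u)\big(\lambda_k\tilde u_k+(SN(u))_k\big)\big].
\]
Hence $\partial_k\Vcal(\tilde u)=\lambda_k\tilde u_k+b_k^m$ almost surely. In other words
\begin{equation}\label{LV}
\Lcal_\Vcal=\Lcal_0-\br{b^m,\nabla_v}.
\end{equation}

By Lemma \ref{lem:HN} there is $\chi\in C_c^\infty(\Rbb^{2m})$ with $\Ebb[((1-\Lcal_\Vcal)\chi-\psi)(\tilde X)^2]\leq\tau^\delta$. Integration by parts gives
\[
\Ebb[\chi(\tilde X)^2]+2\beta\,\Ebb\|\nabla_v\chi(\tilde X)\|^2=\Ebb[\chi(\tilde X)\,(1-\Lcal_\Vcal)\chi(\tilde X)]\leq2\,\Ebb[\chi(\tilde X)^2]^{1/2}.
\]
Therefore
\begin{equation}\label{energy}
\Ebb\|\nabla_v\chi(\tilde X)\|^2\leq\frac1{2\beta},
\end{equation}
whatever the values of $\tau$ and $m$.

By \eqref{commute} and \eqref{LV},
\[
(1-\Lcal)\Mcal\chi-\Mcal(1-\Lcal_\Vcal)\chi=\Ebb\big[\br{SN(u)-b^m,\nabla_v\chi(\tilde X)}\,\big|\,X\big].
\]
Write $SN(u)-b^m=(SN(u)-b)+(b-b^m)$. For the first part, condition on $\tilde v$ and apply \eqref{key} with $Y=S\nabla_v\chi(\tilde u,\tilde v)$. For the second use the Cauchy--Schwarz inequality. By \eqref{energy}, the right side has $L^1(\rho)$ norm $O(\beta^{-1/2}\tau^{\delta/2})$. We conclude that
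\[
\|(1-\Lcal)\Mcal\chi-\psi\|_{L^1(\rho)}\leq\|\Mcal\psi-\psi\|_{L^1(\rho)}+C(1+\beta^{-1/2})\tau^{\delta/2},
\]
which tends to zero as $\tau\to0$.
\end{proof}

\begin{thm}[Uniqueness in law]\label{thm:unique}
Let $X$ be a solution to \eqref{SWE}, with filtration $(\mathcal G_t)$. For all $s,t\geq0$ and $\psi\in L^1(\rho)$,
\[
\Ebb[\psi(X_{s+t})\,|\,\mathcal G_s]=T_t\psi(X_s).
\]
Consequently parts (2) and (3) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
Fix $A\in\mathcal G_s$ and let $m_r(\psi)=\Ebb[1_A\psi(X_{s+r})]$. By the definition of a solution, these are bounded functionals on $L^1(\rho)$, locally uniformly in $r$. For $\psi\in\Ccal$, It\^o's formula gives
\[
m_r(\psi)=m_0(\psi)+\int_0^rm_{r'}(\Lcal\psi)\,dr'.
\]
By density, $r\mapsto m_r$ is weak-$*$ continuous and this identity extends to the domain of $\bar\Lcal$. For $\psi$ in that domain, $r\mapsto m_r(T_{t-r}\psi)$ is then differentiable with derivative zero. So $m_t(\psi)=m_0(T_t\psi)$, and this extends to all $\psi\in L^1(\rho)$.

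Thus every solution is Markov, and its finite-dimensional distributions are determined by its initial law. In particular the tight family in Theorem \ref{thm:exist} has only one limit point.
\end{proof}

\section{The critical dimension}\label{sec:sharp}

We now show that the Wick power ceases to exist at $d=2p/(p-1)$. At a fixed time this happens on every space of that dimension. Integration in time can help when waves disperse, so we also give spaces on which it does not help. Their Laplacians are non-local.

\begin{thm}\label{thm:sharp}
Let $p\geq3$ be odd and $d\geq2p/(p-1)$.
\begin{enumerate}
\item If \eqref{HK} holds and $\Tr P_t\geq ct^{-d/2}$ for small $t$, then $\int\br{N_\epsilon,1}^2d\gamma\to\infty$ as $\epsilon\to0$.
\item There is a self-similar Cantor set, with a symmetric Markov semigroup satisfying $P_t(x,x)\asymp t^{-d/2}$ for $t\leq1$, on which the following holds. If $z$ is the stationary solution of the linear equation, that is of \eqref{SWE} without $N$, then
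\[
\Ebb\Big[\Big(\int_0^1\br{N_\epsilon(z(t)),1}\,dt\Big)^2\Big]\to\infty\qquad\text{as }\epsilon\to0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The integral equals $p!\iint(\int_{2\epsilon}^\infty P_t\,dt)^p$. For small $\tau$, the kernel $K_\tau=\int_\tau^{2\tau}P_t\,dt$ satisfies $\iint K_\tau\leq\tau$ and $\iint K_\tau^2\geq\tau^2\Tr P_{4\tau}$. By H\"older's inequality,
\[
\iint K_\tau^p\geq\frac{(\iint K_\tau^2)^{p-1}}{(\iint K_\tau)^{p-2}}\gtrsim\tau^{p-d(p-1)/2}\geq1.
\]
The kernels are non-negative, so we may add these contributions over dyadic $\tau\geq2\epsilon$.

(2) Choose an integer $q\geq7$ such that $b=q^{1/d}\geq4$. Let $I=\{1,\dots,q\}$ with the uniform probability, and let $F=I^\Nbb$ with the product measure. On $L^2(I)$ let $\Pi_1$ be the projection onto the functions with mean zero that vanish at $1$. Let $\Pi_2$ be the projection onto the unit vector $e=(q1_{\{1\}}-1)/\sqrt{q-1}$. The kernel of $\Pi_1+4\Pi_2$ is at most $4q$ on the diagonal, and off the diagonal it equals $-1+3e(i)e(i')\leq-\frac12$. The kernels
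\[
\Pi_{j,n}(x,x')=q^{n-1}1_{\{x_i=x_i'\text{ for }i<n\}}\Pi_j(x_n,x_n'),\qquad j=1,2,\quad n\geq1,
\]
define mutually orthogonal projections which, with the constants, exhaust $\Hcal$. Set
\[
-\Delta=\sum_{n\geq1}b^{2n}(\Pi_{1,n}+4\Pi_{2,n}).
\]
If $x$ and $x'$ first differ at position $n$, then the kernel of $-\Delta$ at $(x,x')$ is at most
\[
-\tfrac12b^{2n}q^{n-1}+4\sum_{i<n}b^{2i}q^i\leq0.
\]
So on functions of finitely many letters $\Delta$ generates a Markov chain, and hence its semigroup is Markov. Since $(\Pi_{1,n}+\Pi_{2,n})(x,x)=(q-1)q^{n-1}$, we have $P_t(x,x)\asymp t^{-d/2}$.

The covariance kernel of $P_\epsilon z$ at time lag $t$ is a sum of positive definite space-time kernels, one for each eigenspace. For the range of $\Pi_{j,n}$, with eigenvalue $\lambda=1+j^2b^{2n}$, this kernel is
\[
e^{-2\epsilon\lambda}\lambda^{-1}\big(e^{-\beta|t|}\cos(jb^nt)+O(b^{-n})\big)\Pi_{j,n}(x,x'),\qquad|t|\leq1.
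\]
The second moment in question is $p!$ times the integral of the $p$th power of the covariance. On expanding the power, every term has non-negative integral, by Schur's product theorem. For each $n$ with $\epsilon b^{2n}\leq1$, keep one term with $p-1$ factors $\Pi_{1,n}$ and one factor $\Pi_{2,n}$.

Its spatial integral is $q^{(n-1)(p-1)}\iint\Pi_1^{p-1}\Pi_2$. The last integral is positive, because $p-1$ is even and $\Pi_2=1/(q-1)$ wherever $\Pi_1\neq0$. By the Riemann--Lebesgue lemma, its time integral converges as $n\to\infty$ to
\[
\frac1{2\pi}\int_0^{2\pi}\cos^{p-1}\theta\,\cos2\theta\,d\theta\int_0^1\!\!\int_0^1e^{-p\beta|t-t'|}dt\,dt'>0.
\]
So for large $n$ the term is at least a constant multiple of $b^{n(d(p-1)-2p)}\geq1$. The number of these terms tends to infinity as $\epsilon\to0$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:equil}

We return to the hypotheses of Theorem \ref{thm:main}. The noise acts only on the velocity, so we need the following irreducibility property of $\nu$ to control the position.

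\begin{lem}\label{lem:irred}
Let $g$ be a bounded measurable function of $u$ such that
\[
\int g\,\big(\partial_{u_k}\psi-(\lambda_ku_k+N_k)\psi\big)\,d\nu=0
\]
for all $k$ and all cylinder functions $\psi$. Then $g$ is constant $\nu$-almost everywhere.
\end{lem}

\begin{proof}
\emph{Step 1: translations.} Disintegrate $\nu$ along lines parallel to $\phi_k$, with coordinate $x=u_k$. By \eqref{ibp}, almost every conditional measure $m$ satisfies $m'=-(\lambda_kx+N_k)m$ in the sense of distributions. The right side is a finite measure, so $m$ has a density. Along a sequence $\epsilon\to0$, the functions $\br{N_\epsilon,\phi_k}$ converge to $N_k$ almost everywhere, and on each line they are polynomials of degree $p$. Hence $N_k$ agrees $m$-almost everywhere with a polynomial, and the density of $m$ is the exponential of a polynomial.

By assumption $gm$ solves the same differential equation, so $g$ is constant on almost every line. It follows that for each $w$ in the linear span of the $\phi_k$, translation by $w$ preserves $\nu$-null sets and $g(u+w)=g(u)$ almost everywhere.

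\emph{Step 2: controls.} We work in $H^{-\sigma}$, with the notation of Section \ref{sec:gibbs}. For a control with $\Ebb|\vartheta|^{p+1}<\infty$, let $u^\vartheta=y_\infty+h_\infty+w_\infty^\vartheta$ under $\Pbb$. By \eqref{entropy} and the joint lower semicontinuity of relative entropy,
\begin{equation}\label{entropy2}
\Ent(\Law(u^\vartheta)\,|\,\nu)\lesssim1+\Ebb|\vartheta|^{p+1}.
\end{equation}
So the densities of these laws are uniformly integrable when the right side is bounded. Approximating $g$ in $L^1(\nu)$ by uniformly bounded continuous functions, we see that $g(u^{\vartheta_n})\to g(u^\vartheta)$ in probability whenever $\Ebb|\vartheta_n-\vartheta|^{p+1}\to0$.

Suppose that $\vartheta$ is a compactly supported step process taking finitely many values in the span of the $\phi_k$. Then $w_\infty^\vartheta$ takes finitely many values in that span. Since the law of $u^0$ is absolutely continuous with respect to $\nu$, Step 1 gives $g(u^\vartheta)=g(u^0)$ almost surely. Such controls are dense, so the equality holds whenever $\Ebb|\vartheta|^{p+1}<\infty$.

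\emph{Step 3: the variable $g(u^0)$ is constant.} Let $\chi$ be a deterministic step process of the same kind. Shifting $B$ by $\int_0^\cdot\chi_s\,ds$ turns $u^0$ into $u^\vartheta$, where
\[
\vartheta_s=\chi_s-J_s\big(n_s(y_s+w_s^\chi)-n_s(y_s)\big).
\]
The last term has norm at most $C_\chi\Kcal_\infty^p\br s^{-1/2-\delta}$, so Step 2 applies. Thus $g(u^0)$ is invariant under a dense subspace of Cameron--Martin shifts. It is therefore almost surely equal to a constant $c$.

\emph{Step 4: return to $\nu$.} Under $\Qbb_\Lambda$, extend $B^\Lambda$ beyond $\Lambda$ by the increments of $B$, and let $z_s=\int_0^sJ_r\,dB_r^\Lambda$. Apply Steps 2 and 3 with $B^\Lambda$ and $z$ in the roles of $B$ and $y$, and with the control
\[
\vartheta^\Lambda_s=-1_{\{s\leq\Lambda\}}J_s\big(M_s-n_s(z_s)\big).
\]
By \eqref{follmer} and Lemma \ref{lem:rem} we have $\tn{y_s-z_s}_q\lesssim1$. Now
\[
M_s-n_s(z_s)=R_s-\ell_s+n_s(y_s)-n_s(z_s),
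\]
so Lemmas \ref{lem:gauss}, \ref{lem:poly} and \ref{lem:rem} give $\tn{\vartheta_s^\Lambda}_q\lesssim\br s^{-1/2-\delta}$. The right side of \eqref{entropy2} is therefore bounded uniformly in $\Lambda$.

By \eqref{follmer}, the difference $u^{\vartheta^\Lambda}-y_\Lambda$ is the sum of the increments of $z$ and of $h(z)$ over $[\Lambda,\infty)$. It tends to zero in probability. So the laws of $u^{\vartheta^\Lambda}$ converge weakly to $\nu$, with uniformly integrable densities, and hence they converge on every Borel set. As $g(u^{\vartheta^\Lambda})=c$ almost surely, we obtain $\nu(g=c)=1$.
\end{proof}

\begin{rem}
The polynomial $N_k$ in Step 1 has degree $p$, with leading coefficient $\int\phi_k^{p+1}d\mu>0$. In particular $\nu$ is not Gaussian.
\end{rem}

\begin{thm}\label{thm:equil}
If $X$ is a solution to \eqref{SWE}, then $\Pbb(X_t\in A)\to\rho(A)$ as $t\to\infty$ for every Borel set $A\subseteq\Xbb$.
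\end{thm}

\begin{proof}
By Theorem \ref{thm:unique} applied to the stationary solution, $T_t$ is a Markov operator preserving $\rho$. Let $\Pi\psi(u)=\int\psi(u,v)\gamma_0(dv)$. We claim that for every bounded $\psi$ in the domain of $\bar\Lcal$,
\begin{equation}\label{coercive}
-\int\psi\,\bar\Lcal\psi\,d\rho\geq2\beta\|\psi-\Pi\psi\|_{L^2(\rho)}^2.
\end{equation}
Choose a smooth $\theta:\Rbb\to\Rbb$ with compactly supported derivative and $\theta(x)=x$ for $|x|\leq\|\psi\|_\infty$. Let $\Phi'(x)=\int_0^x\theta'(r)^2dr$. For $\chi\in\Ccal$, the identity \eqref{dissip} and the Gaussian Poincar\'e inequality give
\[
-\int\Phi'(\chi)\Lcal\chi\,d\rho\geq2\beta\|\theta(\chi)-\Pi\theta(\chi)\|_{L^2(\rho)}^2.
\]
As $\theta$ and $\Phi'$ are bounded and continuous, we may let $\chi\to\psi$ in the graph norm. This proves \eqref{coercive}.

Let $g$ be the density of $X_0$, and let $\Theta$ act on functions by composition. By uniqueness and the time reversal in Theorem \ref{thm:exist}, the density of $X_t$ is $g_t=\Theta T_t\Theta g$. We can approximate $\Theta g$ in $L^1(\rho)$ by its time averages under the semigroup, so we may assume that it lies in the domain of $\bar\Lcal$. Then $t\mapsto g_t$ is Lipschitz in $L^1(\rho)$ and bounded in $L^\infty(\rho)$. Differentiating $\|g_t\|_{L^2(\rho)}^2$ and using \eqref{coercive} gives
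\[
\int_0^\infty\|g_t-\Pi g_t\|_{L^2(\rho)}^2\,dt<\infty.
\]

Let $t_n\to\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence $g_{t_n+t}$ converges weak-$*$ in $L^\infty(\rho)$, uniformly for $t\in[0,1]$, to a weak-$*$ continuous path $\bar g_t$. The last display shows that each $\bar g_t$ is a function of $u$ alone.

Take $\psi=v_k\chi(u)$, where $\chi$ is a cylinder function, and define $\Lcal\psi$ by the same formula as before. It\^o's formula on $[t_n,t_n+t]$ gives in the limit
\[
\int\psi\,(\bar g_t-\bar g_0)\,d\rho=\int_0^t\!\!\int\bar g_r\,\Lcal\psi\,d\rho\,dr.
\]
The left side vanishes, as $\psi$ is odd in $v$. On the right side, $\Pi\Lcal\psi=\partial_{u_k}\chi-(\lambda_ku_k+N_k)\chi$. Differentiating at $t=0$, we see that $\bar g_0$ satisfies the hypothesis of Lemma \ref{lem:irred}. It is a probability density, so $\bar g_0=1$. Hence $g_t\to1$ weak-$*$ in $L^\infty(\rho)$, which is the assertion.
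\end{proof}

\begin{thebibliography}{BDNY24}

\bibitem[AF09]{AF} L.~Ambrosio and A.~Figalli. On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna--Lions. \emph{J. Funct. Anal.}, 256, 2009.

\bibitem[BB99]{BB} M.~T. Barlow and R.~F. Bass. Brownian motion and harmonic analysis on Sierpinski carpets. \emph{Canad. J. Math.}, 51, 1999.

\bibitem[BBD24]{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. \emph{Probab. Surv.}, 21, 2024.

\bibitem[BBKT10]{BBKT} M.~T. Barlow, R.~F. Bass, T.~Kumagai and A.~Teplyaev. Uniqueness of Brownian motion on Sierpi\'nski carpets. \emph{J. Eur. Math. Soc.}, 12, 2010.

\bibitem[BD98]{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26, 1998.

\bibitem[BDL26]{BDL} N.~Barashkov, G.~Di Ges\`u and P.~Laarne. $L^2$ convergence rates for singular stochastic wave dynamics. arXiv:2610.17815.

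\bibitem[BDNY24]{BDNY} B.~Bringmann, Y.~Deng, A.~R. Nahmod and H.~Yue. Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation. \emph{Invent. Math.}, 236, 2024.

\bibitem[BG20]{BG} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.}, 169, 2020.

\bibitem[BST99]{BST} O.~Ben-Bassat, R.~S. Strichartz and A.~Teplyaev. What is not in the domain of the Laplacian on Sierpinski gasket type fractals. \emph{J. Funct. Anal.}, 166, 1999.

\bibitem[CY26]{CY} H.~Chen and Y.~Yang. Wick renormalized parabolic stochastic quantization equations on rough metric measure spaces. arXiv:2605.05442.

\bibitem[Ebe99]{Ebe} A.~Eberle. \emph{Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators}. Lecture Notes in Math. 1718. Springer, 1999.

\bibitem[EG21]{EG} B.~Eisenhuth and M.~Grothaus. Essential m-dissipativity for generators of infinite-dimensional non-linear degenerate diffusion processes. arXiv:2104.04561.

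\bibitem[FP23]{FP} L.~Forcella and O.~Pocovnicu. Invariant Gibbs dynamics for two-dimensional fractional wave equations in negative Sobolev spaces. arXiv:2306.07857.

\bibitem[GKO18]{GKO} M.~Gubinelli, H.~Koch and T.~Oh. Renormalization of the two-dimensional stochastic nonlinear wave equations. \emph{Trans. Amer. Math. Soc.}, 370, 2018.

\bibitem[GKOT22]{GKOT} M.~Gubinelli, H.~Koch, T.~Oh and L.~Tolomeo. Global dynamics for the two-dimensional stochastic nonlinear wave equations. \emph{Int. Math. Res. Not.}, 2022.

\bibitem[GM24]{GM} M.~Gubinelli and S.-J. Meyer. The FBSDE approach to sine-Gordon up to $6\pi$. arXiv:2401.13648.

\bibitem[GP20]{GP} M.~Gubinelli and N.~Perkowski. The infinitesimal generator of the stochastic Burgers equation. \emph{Probab. Theory Related Fields}, 178, 2020.

\bibitem[HN05]{HN} B.~Helffer and F.~Nier. \emph{Hypoelliptic estimates and spectral theory for Fokker--Planck operators and Witten Laplacians}. Lecture Notes in Math. 1862. Springer, 2005.

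\bibitem[HY20]{HY} B.~Hambly and W.~Yang. The damped stochastic wave equation on p.c.f.\ fractals. In \emph{Analysis, probability and mathematical physics on fractals}. World Scientific, 2020.

\bibitem[Kig01]{Kig} J.~Kigami. \emph{Analysis on fractals}. Cambridge University Press, 2001.

\bibitem[Lee11]{Lee} Y.-T. Lee. Infinite propagation speed for wave solutions on some p.c.f.\ fractals. arXiv:1111.2938.

\bibitem[Leh13]{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49, 2013.

\bibitem[LL10]{LL} F.~Legoll and T.~Leli\`evre. Effective dynamics using conditional expectations. \emph{Nonlinearity}, 23, 2010.

\bibitem[LR98]{LR} V.~Liskevich and M.~R\"ockner. Strong uniqueness for certain infinite dimensional Dirichlet operators and applications to stochastic quantization. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 27, 1998.

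\bibitem[LTW23]{LTW} R.~Liu, N.~Tzvetkov and Y.~Wang. Existence, uniqueness, and universality of global dynamics for the fractional hyperbolic $\Phi^4_3$-model. arXiv:2311.00543.

\bibitem[ORT19]{ORT} T.~Oh, T.~Robert and N.~Tzvetkov. Stochastic nonlinear wave dynamics on compact surfaces. arXiv:1904.05277.

\bibitem[Tol23]{Tol} L.~Tolomeo. Ergodicity for the hyperbolic $P(\Phi)_2$-model. arXiv:2310.02190.

\bibitem[\"Ust14]{Ust} A.~S. \"Ust\"unel. Variational calculation of Laplace transforms via entropy on Wiener space and applications. \emph{J. Funct. Anal.}, 267, 2014.

\end{thebibliography}

\end{document}
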